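\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{The exponent of the asymmetric removal lemma\\ for odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1\le k<\ell$, let $\gamma(k,\ell)$ be the optimal exponent $\gamma$ in the following statement: every large $n$-vertex graph that is $\eps$-far from being $C_{2k+1}$-free has $\Omega(\eps^{\gamma}n^{2\ell+1})$ copies of $C_{2\ell+1}$. Random graphs give $\gamma(k,\ell)\ge 2\ell+1$, and Gishboliner, Shapira and Wigderson proved $\gamma(k,\ell)\le 4\ell+2$.

We show that each of these bounds is asymptotically sharp in some range, and that there are infinitely many phase transitions in between. For each fixed integer $s\ge1$,
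$$\gamma(k,\ell)=\Big(2+\frac2s+o(1)\Big)\ell\qquad\hbox{when}\qquad k^{1-1/s}\ll \ell-k\ll k^{1-1/(s+1)},$$
while $\gamma(k,\ell)=(2+o(1))\ell$ when $\ell-k\ge k^{1-o(1)}$. We also prove that $4k+1\le\gamma(k,k+1)\le4k+2$ for every $k$. The upper bounds use entropy at several scales, and the lower bounds use nested Behrend constructions.
\end{abstract}

\section{Introduction}

This paper concerns the number of copies of an odd cycle in a graph that is far from avoiding a shorter odd cycle. An $n$-vertex graph is {\em $\eps$-far from being $F$-free} if one must delete at least $\eps n^2$ of its edges to destroy all copies of $F$. By the removal lemma, such a graph has $\delta n^{v(F)}$ copies of $F$ for some $\delta=\delta(F,\eps)>0$. When $F$ is an odd cycle, $\delta$ cannot be polynomial in $\eps$. This was shown by Ruzsa and Szemer\'edi~\cite{RS} for triangles and by Alon~\cite{A} in general, using the sets of Behrend~\cite{B}.

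Csaba~\cite{C} noticed that much better bounds than those known for the removal lemma are available if one assumes distance from triangle-freeness and counts pentagons. Gishboliner, Shapira and Wigderson~\cite{GSW} then proved a polynomial bound for every pair of odd cycles of different lengths. It is natural to ask for the degree of this polynomial. For $1\le k<\ell$, let $\gamma(k,\ell)$ be the infimum of those $\gamma$ for which there is a $c>0$ with the following property: for every $\eps>0$ and every $n$ that is large in terms of $\eps$, each $n$-vertex graph that is $\eps$-far from being $C_{2k+1}$-free has at least $c\,\eps^{\gamma}n^{2\ell+1}$ copies of $C_{2\ell+1}$. The known general bounds are
\begin{equation}\label{eq:known}
2\ell+1\le\gamma(k,\ell)\le4\ell+2 .
\end{equation}
The upper bound is the theorem of~\cite{GSW}. The lower bound comes from the random graph $G(n,p)$, which for fixed $p$ and large $n$ is typically $\Omega_k(p)$-far from being $C_{2k+1}$-free and has at most $(pn)^{2\ell+1}$ copies of $C_{2\ell+1}$.

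Later work has concentrated on $k=1$. Gir\~ao, Hurley, Illingworth and Michel~\cite{GHIM} proved $\gamma(1,2)\le6$. Independently, Mubayi and Solymosi~\cite{MS} proved $\gamma(1,\ell)\le3\ell$ for all $\ell\ge2$, as part of their study of pentagons in linear triple systems. A construction of Zhang, Guo, Liu, Hu, Ma and Hong~\cite{Z}, based on generalized hexagons, gives $\gamma(1,2)\ge28/5$.

These results might suggest that random graphs are always close to extremal. Our main theorem shows that they are not. We write $a\ll b$ for $a=o(b)$.

\begin{theorem}\label{thm:main}
Let $k\to\infty$ and $\ell=\ell(k)>k$.
\begin{enumerate}
\item[(a)] If $\ell-k\ll k^{1/2}$, then $\gamma(k,\ell)=(4+o(1))\,\ell$.
\item[(b)] If $s\ge2$ is a fixed integer and $k^{1-1/s}\ll\ell-k\ll k^{1-1/(s+1)}$, then
$$\gamma(k,\ell)=\Big(2+\frac2s+o(1)\Big)\ell.$$
\item[(c)] If $\ell-k\ge k^{1-o(1)}$, then $\gamma(k,\ell)=(2+o(1))\,\ell$.
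\end{enumerate}
\end{theorem}

So as $\ell-k$ grows, the ratio $\gamma(k,\ell)/\ell$ descends through the values $4,\,3,\,8/3,\,5/2,\ldots$, with jumps at $k^{1/2},\,k^{2/3},\,k^{3/4},\ldots$. The upper bound in (\ref{eq:known}) is asymptotically sharp in the first range, and the lower bound is asymptotically sharp only after all the jumps. For consecutive odd cycles we determine the exponent to within one.

\begin{theorem}\label{thm:consec}
For every $k\ge1$, we have $4k+1\le\gamma(k,k+1)\le4k+2$.
\end{theorem}

The case $k=1$ of this upper bound is the exponent $6$ of~\cite{GHIM,MS}. Thus the natural extension of that exponent to longer cycles is within one of the truth, while the random exponent $2k+3$ is too small by a factor tending to two.

Two questions are left open. We do not determine $\gamma(1,2)$, which remains between $28/5$ and $6$. Also, in the critical window $\ell-k=\Theta(k^{1-1/(s+1)})$, we show only that $\gamma(k,\ell)/\ell$ lies asymptotically between the two neighbouring values $2+2/(s+1)$ and $2+2/s$.

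\subsection{Explicit bounds}

Throughout the paper we write
$$m=2k+1,\qquad j=\ell-k,\qquad N=2\ell+1=m+2j.$$
Theorem~\ref{thm:main} follows from the next two results.

\begin{theorem}\label{thm:upper}
Let $1\le k<\ell$.
\begin{enumerate}
\item[(a)] $\gamma(k,\ell)\le2\ell+2k$.
\item[(b)] If $s\ge1$ is an integer with $m\ge2^s$ and $j\ge8m^{1-1/s}$, then
$$\gamma(k,\ell)\le N+\frac ms+16\,m^{1-1/s}+1.$$
\end{enumerate}
\end{theorem}

For $k=1$, part (a) replaces the exponent $3\ell$ of~\cite{MS} by $2\ell+2$.

\begin{theorem}\label{thm:lower}
Let $1\le k<\ell$, and let $s\ge1$ and $r\ge4$ be integers with $r^{s+1}\ge m$. Then
$$\gamma(k,\ell)\ge N+\Big(1-\frac1r\Big)\frac ms-4rj-3.$$
\end{theorem}

Since $s$ may grow with $k$ in these statements, they also give the second-order term in part of the range where the first-order term is the random one.

\begin{corollary}\label{cor:second}
If $k\to\infty$ and $k^{1-o(1)}\le j\le k/(\log k)^{\omega(1)}$, then
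$$\gamma(k,\ell)=2\ell+(2+o(1))\,\frac{k\log(k/j)}{\log k}.$$
\end{corollary}

The proof of Theorem~\ref{thm:upper} starts from an idea in~\cite{MS}, and a related one in~\cite{GHIM}: attach a path to a short cycle, fix its far end, and count walks among the cycles that are compatible with this end. We count with entropy, in the manner of Kopparty and Rossman~\cite{KR} and Szegedy~\cite{S}. The $2j$ spare edges can be spent on a few long paths or on many short ones. We compare $s$ such choices and show that their losses telescope, so one of them loses only a $1/s$ fraction of the worst case.

The proof of Theorem~\ref{thm:lower} is built from the Behrend-type graphs of~\cite{A,RS}. We nest $s+1$ of them, so that the common difference at one level is the starting point at the next.

\section{Proof of Theorem~\ref{thm:upper}}

We write $H$ for Shannon entropy and $I$ for mutual information. Let $G$ be an $n$-vertex graph that is $\eps$-far from being $C_m$-free. Take a maximal family of edge-disjoint $m$-cycles in $G$, and let $G'$ be their union. Deleting the edges of $G'$ destroys every $m$-cycle, so $e(G')\ge\eps n^2$.

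Let $X=(X_a)_{a\in\ZZ_m}$ be a uniformly random cycle of the family, with a uniformly random starting vertex and direction. Each pair $(X_a,X_{a+1})$ is then a uniformly random ordered edge of $G'$. Put
$$h=H(X_0)\qquad\hbox{and}\qquad\iota=I(X_0;X_1).$$
Call a random walk $Y_0,\ldots,Y_t$ {\em uniform} if each pair $(Y_i,Y_{i+1})$ is a uniformly random ordered edge of $G'$. No Markov property is assumed. If $Y$ is a closed uniform walk of length $t$, its {\em loss} is
$$\Delta(Y)=t(h-\iota)-H(Y).$$

\begin{lemma}\label{lem:count}
Let $\theta\ge0$, and suppose that there is a closed uniform walk of length $N$ with loss at most $\theta\iota$. If $n$ is large in terms of $\eps$, $N$ and $\theta$, then $G$ has at least $\eps^{N+\theta}n^N/(4N)$ copies of $C_N$.
\end{lemma}

\begin{proof}
Let $Y$ be the walk. We have $\iota=2h-\log(2e(G'))$ and $h\le\log n$. Hence
$$H(Y)\ge Nh-(N+\theta)\iota=(N+\theta)\log(2e(G'))-(N+2\theta)h\ge\log\big(\eps^{N+\theta}n^N\big).$$
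So $G$ has at least $\eps^{N+\theta}n^N$ closed walks of length $N$. At most $N^2n^{N-1}$ of them repeat a vertex, and each copy of $C_N$ gives $2N$ of them.
\end{proof}

To prove $\gamma(k,\ell)\le N+\theta$, it therefore suffices to construct such a walk in every $G$. We use the following operation.

\medskip
\noindent{\bf Resampling.} Let $V_0,\ldots,V_t$ be a uniform walk, and let $W$ be a random variable on the same space. Suppose that $(V_0',W')$ has the law of $(V_0,W)$. For $i=0,\ldots,t-1$ in turn, use fresh randomness to draw $V'_{i+1}$ from the law of $V_{i+1}$ given $(V_i,W)=(V_i',W')$. By induction, $(V_i',V_{i+1}',W')$ has the law of $(V_i,V_{i+1},W)$. So the new walk is uniform, and it ends at $W'$ if $V_t=W$. Moreover, the entropy of $V_{i+1}'$, given $V_i'$, $W'$ and any other variables generated earlier, is
\begin{equation}\label{eq:step}
H(V_{i+1}\mid V_i,W)=h-\iota-I(W;V_{i+1}\mid V_i).
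\end{equation}
We say that the walk has been {\em resampled from $V_0'$ given $W'$}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $U_0=X_0,U_1,\ldots,U_j$ be a simple random walk on $G'$, conditionally independent of $X$ given $X_0$. Put $W=U_j$ and $J=I(W;X_0)=I(W;X)$, so that $J\le\iota$. We build a closed uniform walk of length $N$ in three stages.

First take $U_0,\ldots,U_j$, which has entropy $h+j(h-\iota)$.

Next resample the walk $X_0,X_1,\ldots,X_m=X_0$ from $U_0$ given $W$, obtaining new vertices $V_1',\ldots,V_m'$. We have $I(W;X_1\mid X_0)=0$, and $I(W;X_{a+1}\mid X_a)\le J$ for all $a$. By (\ref{eq:step}), this stage adds entropy at least $m(h-\iota)-(m-1)J$.

Finally, $(V_m',W)$ has the law of $(U_0,U_j)$. Join $V_m'$ to $W$ by a walk drawn from the law of $U_0,\ldots,U_j$ conditioned on its two ends. This adds entropy $h+j(h-\iota)-(2h-J)$.

The total entropy is at least $N(h-\iota)-(m-2)J$. So the loss is at most $(m-2)\iota$, and Lemma~\ref{lem:count} gives $\gamma(k,\ell)\le N+m-2=2\ell+2k$.
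\end{proof}

\subsection{Several attached paths}

We first check that a closed walk can be lengthened cheaply.

\begin{lemma}\label{lem:pad}
If $Y$ is a closed uniform walk of length $t$, then for every integer $d\ge1$ there is a closed uniform walk of length $t+2d$ with loss at most $\Delta(Y)+\iota$.
\end{lemma}

\begin{proof}
Let $U_0=Y_0,U_1,\ldots,U_d$ be a simple random walk on $G'$, conditionally independent of $Y$ given $Y_0$. Using fresh randomness, draw $(U_0',\ldots,U_{d-1}')$ from the law of $(U_0,\ldots,U_{d-1})$ given $(Y_1,U_d)$. Then
$$Y_0,\,U_1,\ldots,U_d,\,U'_{d-1},\ldots,U_0',\,Y_1,\ldots,Y_t=Y_0$$
is a closed uniform walk of length $t+2d$. The vertices $U_1,\ldots,U_d$ add $d(h-\iota)$ to the entropy. Since $Y_1,U_0,\ldots,U_d$ is a Markov chain, the vertices $U_i'$ add
$$h+(d+1)(h-\iota)-H(Y_1,U_d)\ge d(h-\iota)-\iota.\qedhere$$
\end{proof}

A {\em tether} of length $t\ge1$ is a uniform walk $U_0,\ldots,U_t$ in which, given $U_0,\ldots,U_{t-1}$, the last vertex $U_t$ is a uniformly random neighbour of $U_{t-1}$ in $G'$. Every tether satisfies
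\begin{equation}\label{eq:tether}
I(U_t;U_0,\ldots,U_{t-1})=\iota .
\end{equation}
For real $d\ge1$, let $J(d)$ be the minimum of $I(U_0;U_t)$ over all tethers of length $t\le d$. The minimum exists by compactness. The function $J$ is non-increasing and takes values in $[0,\iota]$.

The next lemma is the main step. It bounds the loss by the {\em decrease} of $J$ over one scale, rather than by the value of $J$.

\begin{lemma}\label{lem:scale}
Let $d\ge1$ be real, let $1\le p\le m$ be an integer, and put $b=\lceil m/p\rceil$. Then, for some integer $1\le t\le d$, there is a closed uniform walk of length $m+2pt$ with loss at most
$$m\big(J(d)-J(d+b)\big)+2pd\,\iota.$$
\end{lemma}

\begin{proof}
Put $\delta=J(d)-J(d+b)$. Fix a tether $U$ of length $t\le d$ that attains $J(d)$. Choose integers $0=a_0<a_1<\cdots<a_p=m$ with $a_i-a_{i-1}\le b$. Given $X$, draw walks $U^1,\ldots,U^p$ independently, where $U^i$ has the law of $U$ conditioned on $U_0=X_{a_i}$. Let $W_i$ be the last vertex of $U^i$. As $X_m=X_0$, we also write $U^0=U^p$ and $W_0=W_p$. By construction,
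\begin{equation}\label{eq:WX}
I(W_i;X)=I(W_i;X_{a_i})=J(d).
\end{equation}

\medskip
\noindent{\bf Claim.} If $a_{i-1}\le a<a_i$, then $I(W_i;X_{a+1}\mid X_a)\le\delta$.

\smallskip
\noindent{\it Proof of Claim.} The walk $X_a,X_{a+1},\ldots,X_{a_i}$ followed by $U^i$ is a tether of length at most $d+b$. Hence $I(W_i;X_a)\ge J(d+b)$. Together with (\ref{eq:WX}), this gives
$$I(W_i;X_{a+1}\mid X_a)=I(W_i;X_a,X_{a+1})-I(W_i;X_a)\le\delta,$$
which proves the Claim.

\medskip
Now keep $W_1,\ldots,W_p$ and discard all other variables. For $i=1,\ldots,p$, do the following with fresh randomness.
\begin{enumerate}
\item Draw $Z_i$ from the law of $X_{a_{i-1}}$ given $(W_{i-1},W_i)$.
\item Resample the walk $U^{i-1}$ from $Z_i$ given $W_{i-1}$.
\item Resample the walk $X_{a_{i-1}},\ldots,X_{a_i}$ followed by $U^i$, from $Z_i$ given $W_i$.
\end{enumerate}
The last two steps are allowed because $(Z_i,W_{i-1},W_i)$ has the law of $(X_{a_{i-1}},W_{i-1},W_i)$. The two resampled walks end at $W_{i-1}$ and $W_i$, so together they form a uniform walk of length $a_i-a_{i-1}+2t$ from $W_{i-1}$ to $W_i$. Concatenating over $i$ gives a closed uniform walk $Y$ of length $m+2pt$.

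We estimate $H(Y)$ by the chain rule, in the order in which the vertices were generated. The $W_i$ are conditionally independent given $X$, so (\ref{eq:WX}) yields
$$H(W_1,\ldots,W_p)\ge\sum_{i=1}^pH(W_i\mid X)\ge p(h-\iota).$$
For the same reason $I(X;W_{i-1},W_i)\le2\iota$, which also holds when $p=1$. So each of the $p$ vertices $Z_i$ contributes at least $h-2\iota$. By (\ref{eq:step}) and the Claim, each of the $m$ resampled vertices of $X$ contributes at least $h-\iota-\delta$. By (\ref{eq:step}) and (\ref{eq:tether}), each of the $2p(t-1)$ resampled interior vertices of the walks $U^i$ contributes at least $h-2\iota$. This accounts for all $m+2pt$ vertices of $Y$, and
$$\Delta(Y)\le p\iota+m\delta+2p(t-1)\iota\le m\delta+2pd\,\iota.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Put $\lambda=m^{1/s}\ge2$ and $d_i=4\lambda^{i-1}$ for $1\le i\le s+1$. Since $J(d_1)\le\iota$ and $J(d_{s+1})\ge0$, there is an $i\le s$ with
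$$J(d_i)-J(d_{i+1})\le\iota/s.$$
Apply Lemma~\ref{lem:scale} with $d=d_i$ and $p=\lceil\lambda^{s-i}\rceil$. Then $b\le\lceil\lambda^i\rceil\le2\lambda^i$, so
$$d+b\le4\lambda^{i-1}+2\lambda^i\le d_{i+1}\qquad\hbox{and}\qquad pd\le8\lambda^{s-1}=8m^{1-1/s}\le j.$$
We obtain a closed uniform walk of odd length at most $N$ with loss at most $(m/s+16m^{1-1/s})\iota$. If its length is less than $N$, we lengthen it by Lemma~\ref{lem:pad}, which adds at most $\iota$ to the loss. Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:consec}}

The upper bound is Theorem~\ref{thm:upper}(a). For the lower bound we need three lemmas, which will be used again in Section~\ref{sec:nested}. In both sections $k$ and $\ell$ are fixed, $P$ is a large prime, and $o(1)$ refers to $P\to\infty$. The first lemma is a standard form of Behrend's theorem~\cite{B}.

\begin{lemma}\label{lem:behrend}
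There is a set $A\subset\ZZ_P$ of size $P^{1-o(1)}$ such that, for each $1\le t\le m$, every solution of $y_1+\cdots+y_t=ty$ in $A$ has $y_1=\cdots=y_t=y$.
\end{lemma}

\begin{proof}
Let $D=\lfloor\sqrt{\log P}\rfloor$ and $q=\lfloor P^{1/D}/m\rfloor$. Some sphere centred at the origin contains at least $q^D/(Dq^2)=P^{1-o(1)}$ points of $\{0,\ldots,q-1\}^D$. Read these points as integers written in base $mq$. A sum of at most $m$ of them involves no carries and is less than $P$. So a solution modulo $P$ gives a solution in vectors, and strict convexity forces these vectors to be equal.
\end{proof}

A {\em cycle system} consists of a finite nonempty set of {\em keys}, disjoint classes $V_a$ for $a\in\ZZ_m$, and maps $\pi_a$ from the keys to $V_a$. Its graph has vertex set $\bigcup_aV_a$ and edges $\pi_a(x)\pi_{a+1}(x)$, where $x$ is a key and $a\in\ZZ_m$. Each key thus gives an $m$-cycle.

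Identify the vertex set of $C_m$ with $\ZZ_m$. The {\em type} of a closed walk of length $N$ in the graph is the sequence $\tau$ of classes it visits, which is a closed walk in $C_m$. For $c\in\ZZ_m$, write $\tau+c$ for its rotation by $c$. The next lemma says that we need to control the number of closed walks only on average over rotations.

\begin{lemma}\label{lem:rotate}
Let $\alpha$, $\beta_a$ and $\eta(\tau)$ be real numbers independent of $P$. Suppose that for every large prime $P$ there is a cycle system such that
\begin{enumerate}
\item[(i)] each class has size $P^{\alpha}$,
\item[(ii)] each edge between $V_a$ and $V_{a+1}$ comes from at most a $P^{-\beta_a+o(1)}$ fraction of the keys,
\item[(iii)] for each type $\tau$, there are at most $P^{\eta(\tau)}$ closed walks of type $\tau$.
\end{enumerate}
Put $\beta=\frac1m\sum_a\beta_a$ and $\eta=\max_\tau\frac1m\sum_c\eta(\tau+c)$. If $\beta<2\alpha$, then
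$$\gamma(k,\ell)\ge\frac{N\alpha-\eta}{2\alpha-\beta}.$$
\end{lemma}

\begin{proof}
Let $F$ be the graph with classes $V_a\times V_{a+1}\times\cdots\times V_{a+m-1}$ for $a\in\ZZ_m$, where vertices in consecutive classes are adjacent if they are adjacent in every coordinate. A closed walk of type $\tau$ in $F$ consists of one closed walk of type $\tau+c$ for each $c$. The number of types does not depend on $P$, so $F$ has at most $P^{m\eta+o(1)}$ closed walks of length $N$.

Let $G$ be obtained from $F$ by replacing each vertex by $t$ vertices and each edge by $K_{t,t}$, where $t$ is arbitrarily large. Then $G$ has $n=tmP^{m\alpha}$ vertices and at most $P^{m(\eta-N\alpha)+o(1)}n^N$ copies of $C_N$.

Choose keys $x^0,\ldots,x^{m-1}$ independently and uniformly at random. The vertices $(\pi_{a+c}(x^c))_{0\le c<m}$, for $a\in\ZZ_m$, form an $m$-cycle in $F$. Lift it to $G$ uniformly at random. By (ii), any given edge of $G$ lies on the lifted cycle with probability at most $P^{-m\beta+o(1)}t^{-2}$. So a set of edges that meets every $m$-cycle has size at least $P^{m\beta-o(1)}t^2$. This means that $G$ is $\eps$-far from being $C_m$-free with $\eps=P^{-m(2\alpha-\beta)-o(1)}$, independently of $t$. The lemma follows on letting $P\to\infty$.
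\end{proof}

\begin{lemma}\label{lem:type}
Suppose that $j<m$, and let $\tau$ be a closed walk of length $N$ in $C_m$. After reversing $\tau$ if necessary, it crosses each edge exactly once more forwards than backwards. In particular it has exactly $j$ backward steps, and it crosses at most $j$ edges more than once.
\end{lemma}

\begin{proof}
The number $w$ of forward crossings minus backward crossings is the same for all edges. As $N\equiv wm\pmod 2$, it is odd. As $|w|m\le N<3m$, it is $\pm1$.
\end{proof}

\noindent{\bf Construction.} Let $\ell=k+1$, so that $N=m+2$. The keys are the pairs $(p,x)\in\ZZ_P\times A$, each class is a copy of $\ZZ_P$, and
$$\pi_a(p,x)=p+ax\quad\hbox{for }0\le a\le m-2,\qquad\pi_{m-1}(p,x)=p.$$
The edges between $V_{m-1}$ and $V_0$ form a perfect matching, and every other edge determines its key. So (i) and (ii) of Lemma~\ref{lem:rotate} hold with $\alpha=1$ and $\beta=2-1/m$.

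By Lemma~\ref{lem:type}, a type $\tau$ crosses one edge of $C_m$ three times in succession and every other edge once. Suppose first that the repeated edge is $\{m-1,0\}$. Then a closed walk of type $\tau$ uses the same matching edge three times. Let $x_1,\ldots,x_{m-1}\in A$ be the second coordinates of the keys of its other edges, listed from $V_0$ to $V_{m-1}$. Since the walk is closed,
$$x_1+\cdots+x_{m-2}=(m-2)x_{m-1}.$$
By Lemma~\ref{lem:behrend} the $x_i$ are all equal, so there are at most $P^2$ such walks. For any other type, two of the $m+2$ vertices of the walk are joined by a matching edge, so there are at most $P^{m+1}$ walks.

Exactly one rotation of each type is of the first kind. So we may take
$$\eta=\frac{2+(m-1)(m+1)}m=m+\frac1m,$$
and Lemma~\ref{lem:rotate} gives $\gamma(k,k+1)\ge m(2-1/m)=4k+1$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:nested}

We may assume that $4rj<m$, since otherwise the theorem follows from the lower bound in (\ref{eq:known}). In particular $j<m$ and $r<m$.

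Regard $C_m$ as a path from $0$ to $m$ whose two ends are identified. Divide it into $\lceil m/r\rceil\le r^s$ subpaths whose lengths are as equal as possible. As $4\le r<m$, each has between $2$ and $r$ edges. These subpaths are the {\em blocks of level $1$}, and their ends are the {\em corners}.

For $i=1,\ldots,s$, group consecutive blocks of level $i$, at most $r$ at a time, into at most $r^{s-i}$ blocks of level $i+1$. The only block of level $s+1$ is the whole cycle. The blocks form a rooted tree. The {\em rank} of a block of level at most $s$ is its position $1,2,\ldots$ among the children of its parent.

\medskip
\noindent{\bf Construction.} Let $A$ be the set from Lemma~\ref{lem:behrend}. The keys are the vectors
$$x=(x_0,x_1,\ldots,x_{s+1})\in A^{s+2},$$
and each class $V_a$ is a copy of $\ZZ_P^{s+1}$. For a block $B$ of level $i\le s$ and rank $\rho$, put
$$z_B(x)=x_{i+1}+\rho x_i.$$
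If $a$ is a corner, let
$$\pi_a(x)=(x_1,\ldots,x_{s+1}).$$
Otherwise $a$ is the $u$th interior vertex of a block $B_1$ of level $1$, for some $u\ge1$. Writing $B_i$ for the ancestor of $B_1$ at level $i$, let
$$\pi_a(x)=\big(x_1+ux_0,\ z_{B_1}(x),\ldots,z_{B_s}(x)\big).$$

The graph of this cycle system has the following three properties.
\begin{enumerate}
\item[(P1)] {\em Each edge comes from exactly one key.} Its two ends give $x_1+ux_0$ for two different values of $u$ in $\{0,\ldots,r-1\}$, where a corner counts as $u=0$. They therefore give $x_0$ and $x_1$. The values $z_{B_1}(x),\ldots,z_{B_s}(x)$ then give $x_2,\ldots,x_{s+1}$.

\item[(P2)] {\em Each vertex has at most $P$ neighbours in each class.} This is because $\pi_a(x)$ and $x_0$ together determine $x$.

\item[(P3)] {\em If $B$ has level at most $s$, then $z_B$ is constant along any walk whose type uses only edges of $B$.} Indeed, for each vertex $a$ of $B$, including its ends, $z_B(x)$ is a function of $\pi_a(x)$. So $z_B$ is defined on the vertices of the walk, and it agrees at the two ends of each step.
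\end{enumerate}

\subsection{Counting closed walks}

Fix a type $\tau$, directed as in Lemma~\ref{lem:type}. Reversing a type does not change the number of closed walks. Call an edge of $C_m$ {\em bad} if $\tau$ crosses it more than once, so that at most $j$ edges are bad. A corner is {\em clean} if neither of its two edges is bad. A block of level at least $2$ is {\em clean} if the ends of all its children are clean. A block of level $1$ is {\em rigid} if it has no bad edge and all $s$ of its ancestors are clean.

Consider a closed walk of type $\tau$. If $c$ is a clean corner, the walk visits $V_c$ exactly once. Write $(x_1(c),\ldots,x_{s+1}(c))\in A^{s+1}$ for the vertex visited.

\medskip
\noindent{\bf Claim.} The edges that the walk uses to cross a rigid block all come from the same key.

\smallskip
\noindent{\it Proof of Claim.} Let $B_1$ be the rigid block, and let $B_2,\ldots,B_{s+1}$ be its ancestors. We first show, for $i=s+1,s,\ldots,1$, that $x_i$ takes the same value at the two ends of $B_i$. For $i=s+1$ the two ends are the same clean corner, so there is nothing to prove.

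Suppose that the statement holds for $i+1$. Let $c_0,\ldots,c_t$ be the ends of the children of $B_{i+1}$, in order. Each of these corners is visited only once. So between its visits to $c_{u-1}$ and $c_u$, the walk $\tau$ uses only edges of the $u$th child. By (P3),
$$x_{i+1}(c_{u-1})+u\,x_i(c_{u-1})=x_{i+1}(c_u)+u\,x_i(c_u)\qquad\hbox{for }1\le u\le t.$$
Summing these equations and using $x_{i+1}(c_0)=x_{i+1}(c_t)$, we get
$$x_i(c_0)+\cdots+x_i(c_{t-1})=t\,x_i(c_t).$$
By Lemma~\ref{lem:behrend}, the values $x_i(c_u)$ are all equal. This completes the induction.

Now let $B_1$ have $t$ edges. None of them is bad, so the walk crosses $B_1$ in $t$ consecutive steps. Let $y^1,\ldots,y^t$ be the keys of these steps. The vertex shared by steps $u$ and $u+1$ gives
\begin{equation}\label{eq:bottom}
y^u_1+u\,y^u_0=y^{u+1}_1+u\,y^{u+1}_0\qquad\hbox{for }1\le u\le t-1.
\end{equation}
We have just shown that $y^1_1=y^t_1$. So summing (\ref{eq:bottom}) yields
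$$y^1_0+\cdots+y^{t-1}_0=(t-1)\,y^t_0.$$
By Lemma~\ref{lem:behrend} the $y^u_0$ are all equal, and then by (\ref{eq:bottom}) so are the $y^u_1$. By (P3), each of $z_{B_1},\ldots,z_{B_s}$ takes the same value on all the keys $y^u$. Hence $y^1=\cdots=y^t$, which proves the Claim.

\medskip
Let
$$g(\tau)=\sum_{B\ \mathrm{rigid}}\big(e(B)-1\big).$$
We count closed walks of type $\tau$ by starting at a visit to a corner and choosing the steps in order. There are at most $P^{s+1}$ choices for the first vertex, and by (P2) at most $P$ choices for each step. By (P1) and the Claim, the first step across a rigid block determines all the other steps across it. So condition (iii) of Lemma~\ref{lem:rotate} holds with
$$\eta(\tau)=N+s+1-g(\tau).$$

It remains to average $g$ over rotations. If $c\in\ZZ_m$ is uniformly random, then any given edge of $C_m$ is bad for $\tau+c$ with probability at most $j/m$. A given block of level $1$ is rigid unless there is a bad edge among its own edges or at one of at most $s(r+1)$ specified corners. This involves at most $r+2s(r+1)\le4rs$ edges. The sum of $e(B)-1$ over all blocks of level $1$ is $m-\lceil m/r\rceil$, so
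$$\frac1m\sum_{c\in\ZZ_m}g(\tau+c)\ge\big(m-\lceil m/r\rceil\big)\Big(1-\frac{4rsj}m\Big)\ge m-\frac mr-1-4rsj.$$

We apply Lemma~\ref{lem:rotate} with $\alpha=s+1$. By (P1) we may take $\beta=s+2$, so that $2\alpha-\beta=s$. This gives
$$\gamma(k,\ell)\ge\frac{Ns-(s+1)+m-m/r-1-4rsj}{s}\ge N+\Big(1-\frac1r\Big)\frac ms-4rj-3,$$
as required. \qed

\section{Proof of Theorem~\ref{thm:main}}

Fix $s\ge1$, and suppose that $j\ll k^{1-1/(s+1)}$. Then $m=(2+o(1))\ell$. Apply Theorem~\ref{thm:lower} with $r=\lceil m^{1/(s+1)}\rceil$. Since $r\to\infty$ and $rj=o(m)$, we obtain
$$\gamma(k,\ell)\ge\Big(2+\frac2s-o(1)\Big)\ell.$$
For $s=1$, the matching upper bound is Theorem~\ref{thm:upper}(a). For $s\ge2$ and $j\gg k^{1-1/s}$, it is Theorem~\ref{thm:upper}(b). This proves (a) and (b).

If $j\ge k^{1-o(1)}$, then for every fixed $s$ the hypotheses of Theorem~\ref{thm:upper}(b) hold once $k$ is large. Hence $\gamma(k,\ell)\le N+o(m)$, and (c) follows from this and (\ref{eq:known}). \qed

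\begin{proof}[Proof of Corollary~\ref{cor:second}]
Put $\Lambda=m/j$ and $\sigma=\log m/\log\Lambda$. By hypothesis, $\sigma\to\infty$ and $\sigma=o(\Lambda^{c})$ for every fixed $c>0$. We must show that $\gamma(k,\ell)-N=(1+o(1))\,m/\sigma$. Fix $0<\delta<1$.

For the upper bound, take $s=\lfloor(1-\delta)\sigma\rfloor$. For large $k$ we have $m^{1/s}\ge\Lambda^{1/(1-\delta)}\ge8\Lambda$, so Theorem~\ref{thm:upper}(b) applies. It gives $\gamma(k,\ell)-N\le m/s+2j+1$, and $j=o(m/\sigma)$.

For the lower bound, take $s=\lceil(1+\delta)\sigma\rceil$ and $r=\lceil\Lambda^{1/(1+\delta)}\rceil$. Then $r^s\ge m$, $r\to\infty$ and $rj=o(m/\sigma)$. So Theorem~\ref{thm:lower} gives $\gamma(k,\ell)-N\ge(1-o(1))\,m/s$.

Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
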